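# Paths have the most zero forcing sets of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $z(G;k)$ be the number of zero forcing sets of size $k$ in an $n$-vertex graph $G$. We prove the conjecture of Boyer et al. that $z(G;k)\le z(P_n;k)$ for all $G$ and $k$. For each $1\le k\le (n-1)/2$, the path is the only extremal graph. This also proves a conjecture of Curtis, Gan, Haddock, Lawrence and Spiro on random zero forcing sets. We further show that the cycle is extremal, for every $k$, among graphs of minimum degree at least two. The proof loosely resembles the switching and grouping argument that Beaton and Cameron used for dominating sets.

## 1. Introduction

Colour a set $S$ of vertices of a finite simple graph $G$ blue, and the other vertices white. A blue vertex with exactly one white neighbour may force that neighbour to become blue. The set $S$ is a *zero forcing set* if repeated forcing turns every vertex blue; otherwise it is *non-forcing*. The notion arose in the study of minimum rank problems [1].

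Boyer et al. [3] introduced the numbers $z(G;k)$ and showed that
$$z(P_n;k)=\binom nk-\binom{n-k-1}{k},$$
where $\binom ak=0$ if $a<k$. Their *path-extremal conjecture* states that $z(G;k)\le z(P_n;k)$ for every $n$-vertex graph $G$ and every $k$.

### Previous results

The conjecture was known in the following cases.

* Graphs with a Hamiltonian path (Boyer et al. [3]).
* Graphs of minimum degree $\delta\ge\log_2n+2\log_2\log_2n$, and the range $k\le(2\delta)^{-1/\delta}n^{1-1/\delta}$ when $\delta\ge3$ (Curtis, Gan, Haddock, Lawrence and Spiro [5]).
* Outerplanar graphs and threshold graphs (Menon and Singh [7]).
* Distance-hereditary graphs and, more generally, graphs whose split decomposition has only prime bags of order at most six (German [6], 2026).

Ufferman and Swanson [8] proved that every graph has a non-forcing set of size $\lfloor (n-1)/2\rfloor$.

Let $B_p(G)$ contain each vertex independently with probability $p$. Curtis et al. [5] conjectured that, for $0<p<1$, the path uniquely maximizes the probability that $B_p(G)$ is zero forcing. They proved this among trees of sufficiently large order. Writing $p(G)$ for the value of $p$ at which this probability is $1/2$, they also proved $p(G)=\Omega(p(P_n))$ for all graphs.

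### New results

**Theorem 1.** For every graph $G$ on $n$ vertices and every $k$,
$$z(G;k)\le z(P_n;k).$$
If $G$ is not a path, the inequality is strict for every $k$ with $1\le k\le(n-1)/2$.

This is the whole nontrivial range, since every set of more than $(n-1)/2$ vertices forces $P_n$.

**Theorem 2.** If $G$ has $n$ vertices and minimum degree at least $2$, then $z(G;k)\le z(C_n;k)$ for every $k$.

**Corollary 3.** If $G$ has $n$ vertices and is not a path, then for all $0<p<1$,
$$\Pr[B_p(G)\text{ is zero forcing}]<\Pr[B_p(P_n)\text{ is zero forcing}].$$
In particular, $p(G)>p(P_n)$.

### Method

Beaton and Cameron [2] proved that the dominating sets of a graph without isolated vertices have average size at most $2n/3$. At a vertex of degree at least two, they use an injection that trades the vertex for two or more of its neighbours [2, Lemma 2.5]. This fails at leaves. There they group the leaves with their common neighbour, compare sets that agree outside the group, and prove the inequality for the group as a whole [2, Lemma 2.6].

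Our argument has a similar shape but concerns *forts*, the obstructions to zero forcing. A vertex may be left out of a fort if two of its neighbours are put in. This switch produces enough non-forcing sets, except near vertices of low degree and near larger pieces that behave like vertices of degree two. We treat these by grouping (Lemmas 4, 5 and 7). To close the induction we add a rooted inequality for 2-edge-connected multigraphs (Proposition 6). All proofs are self-contained.

## 2. Preliminaries

We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. For polynomials, $f\succeq g$ means that $f-g$ has nonnegative coefficients. The *weight* of a family of sets is $\sum_Sx^{|S|}$, summed over its members.

### Multigraphs

Multigraphs may have parallel edges but have no loops. Degrees count edges with multiplicity. For a nonempty vertex set $Y$, the multigraph $H/Y$ is obtained by identifying $Y$ to a single vertex, keeping parallel edges and discarding loops.

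A nonempty multigraph is *2-edge-connected* if at least two edges cross every partition of its vertices into two nonempty parts. This includes the one-vertex multigraph. The property is preserved by identifying vertices, adding edges and subdividing edges. We use one further standard fact.

**(B)** If a connected multigraph $K$ is not 2-edge-connected and $r\in V(K)$, then there is a set $C\subseteq V(K)-r$ such that $K[C]$ is 2-edge-connected and exactly one edge of $K$ leaves $C$.

Indeed, the maximal 2-edge-connected subgraphs of $K$, joined by the bridges, form a tree with at least two leaves. One of these leaves does not contain $r$.

### Forts

A *fort* of a multigraph $H$ is a nonempty set $F\subseteq V(H)$ such that no vertex outside $F$ has exactly one edge to $F$. For simple graphs this is the usual notion; see [4]. A union of forts is a fort. The definition also gives the following.

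**(L)** If a fort $F$ of $H/Y$ contains the identified vertex $y$, then $(F-y)\cup Y$ is a fort of $H$.

Let $R\subseteq V(H)$ with $|R|\le1$. The element of $R$, if there is one, is the *root*. An *$R$-fort* is a fort containing $R$. A set is *safe* in $(H,R)$ if it is disjoint from some $R$-fort. Subsets of safe sets are safe. When the root is identified with other vertices, the resulting vertex becomes the root, and we keep the notation $R$.

Let $N(H,R)$ be the weight of the family of safe sets. We abbreviate
$$N(H)=N(H,\varnothing),\qquad N(H,r)=N(H,\{r\}).$$
The graph with no vertices has $N=0$.

In a simple graph $G$, a set is non-forcing if and only if it is disjoint from a fort. Indeed, no vertex can perform the first force into a white fort, and the white vertices left by a stalled process form a fort. Hence
$$N(G)=\sum_k\left(\binom nk-z(G;k)\right)x^k .$$

### Paths and cycles

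Put $I_{-2}=0$, $I_{-1}=1$, and
$$I_m=I_{m-1}+xI_{m-2}\qquad(m\ge0).$$
Then $I_m=\sum_k\binom{m+1-k}{k}x^k$. For $m\ge0$ it is the weight of the independent sets of the $m$-vertex path. The recurrence gives
$$I_m\succeq I_{m-1},\qquad(1+x)^jI_m\succeq I_{m+j}\qquad(m\ge-1,\ j\ge0).\tag{1}$$

Put $L_0=2$ and $L_n=I_{n-1}+xI_{n-3}$ for $n\ge1$. Then $L_1=1$, $L_2=1+2x$, and $L_n=L_{n-1}+xL_{n-2}$ for $n\ge2$. For $n\ge3$, $L_n$ is the weight of the independent sets of $C_n$. Solving the recurrence gives $L_n=\alpha^n+\beta^n$, where $\alpha+\beta=1$ and $\alpha\beta=-x$. Therefore
$$L_iL_j=L_{i+j}+(-x)^jL_{i-j}\qquad(i\ge j\ge0).\tag{2}$$

The non-forcing sets of a cycle are its independent sets. Those of a path are its independent sets that avoid the endpoints. Thus
$$N(P_n)=I_{n-2},\qquad N(C_n)=L_n .$$

## 3. Grouping at vertices of low degree

The first lemma is due to Menon and Singh [7]. We include a proof.

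**Lemma 4.** If $\ell$ is a leaf of a graph $G$, with neighbour $u$, then
$$N(G)\succeq N(G-\ell)+xN(G-\ell-u).$$

*Proof.* If $F$ is a fort of $G-\ell$, then $F$ is a fort of $G$ when $u\notin F$, and $F+\ell$ is a fort of $G$ when $u\in F$. So every safe set of $G-\ell$ is safe in $G$.

Now let $T$ be safe in $G-\ell-u$, and let $F$ be a fort of that graph disjoint from $T$. If $u$ has exactly one neighbour in $F$, then $F+\ell$ is a fort of $G$; otherwise $F$ is. So $T+u$ is safe in $G$.

If $T+u$ is not safe in $G-\ell$, map $T$ to $T+u$. Otherwise some fort of $G-\ell$ avoids $T+u$. That fort is also a fort of $G$, so $T+\ell$ is safe in $G$, and we map $T$ to $T+\ell$. This map is injective and increases size by one. Its image contains no safe set of $G-\ell$. ∎

Next we group a vertex of degree two with both of its neighbours. The contraction $H''$ below is also used in [8], to find a single large non-forcing set.

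**Lemma 5.** Let $H$ be a multigraph and $|R|\le 1$. Suppose $w\notin R$ has degree two and has distinct neighbours $a,b$. Let $H'=H/\{a,w\}$ and $H''=H/\{a,w,b\}$. Then
$$N(H,R)\succeq N(H',R)+xN(H'',R).$$

*Proof.* View $H'$ as $H-w$ with an additional edge $ab$. Let $s$ be the identified vertex of $H''$. Forts lift to $H$ as follows, and $R$-forts lift to $R$-forts.

1. Let $F$ be a fort of $H'$. If $F$ contains both or neither of $a,b$, it is a fort of $H$. Otherwise $F+w$ is a fort of $H$. In particular, every safe set of $H'$ is safe in $H$.
2. If $F$ is a fort of $H''$ with $s\in F$, then $(F-s)\cup\{a,b\}$ is a fort of $H$. It avoids $w$.
3. Let $F$ be a fort of $H''$ with $s\notin F$. If both $a$ and $b$ have an edge to $F$, then $F+w$ is a fort of $H$. Otherwise one of them has no edge to $F$ and the other has as many as $s$ does, so $F$ is a fort of $H$. In both cases the lifted fort avoids $a$ and $b$.

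Suppose first that $a$ or $b$ is the root. By (ii), meaning item 2 above, $T+w$ is safe in $H$ whenever $T$ is safe in $H''$. Together with item 1, this proves the lemma in this case.

Now suppose that neither is the root. Fix $T\subseteq V(H)\setminus\{a,w,b\}$. Let $A$ be the weight of the sets $X\subseteq\{a,w,b\}$ for which $T\cup X$ is safe in $H$. Define $A'$ in the same way using $H'$ and $X\subseteq\{a,b\}$, and $A''$ using $H''$ and $X\subseteq\{s\}$. It suffices to prove
$$A\succeq A'+xA'',$$
since we can then multiply by $x^{|T|}$ and sum over $T$. The possible values of $A''$ are $0$, $1$ and $1+x$.

If $A''=0$, use item 1.

If $A''=1$, some $R$-fort of $H''$ avoids $T$, and it must contain $s$. By item 2, $T+w$ is safe in $H$. With item 1 this gives $A\succeq A'+x$.

If $A''=1+x$, then $T+a+b$ is safe in $H$ by item 3. So the sets $X$ not containing $w$ contribute $(1+x)^2$ to $A$. There are three cases.

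* *The set $T+a+b$ is safe in $H'$.* By item 1, $T+a+b+w$ is safe in $H$. Thus $A=(1+x)^3\succeq(1+x)^2+x(1+x)=A'+xA''$.
* *Both $T+a$ and $T+b$ are safe in $H'$, but $T+a+b$ is not.* An $R$-fort of $H'$ avoiding $T+a$ must contain $b$, and one avoiding $T+b$ must contain $a$. Their union avoids $T$ and contains both $a$ and $b$. By item 1, $T+w$ is safe in $H$. Thus $A\succeq(1+x)^2+x=(1+2x)+x(1+x)=A'+xA''$.
* *At most one of $T+a$ and $T+b$ is safe in $H'$.* Then $A'\preceq1+x$, so $A'+xA''\preceq(1+x)^2\preceq A$. ∎

## 4. Two-edge-connected multigraphs

**Proposition 6.** Let $H$ be a 2-edge-connected multigraph on $n$ vertices. Then

(a) $N(H,r)\succeq I_{n-1}$ for every vertex $r$;

(b) $N(H)\succeq L_n$.

The induction needs one more grouping lemma. A *link* in $(H,R)$ is a pair $(C,v)$, with $C\subseteq V(H)\setminus R$ and $v\in V(H)\setminus C$, such that

* $H[C]$ is 2-edge-connected, and
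* exactly one edge joins $C$ to $V(H)\setminus(C+v)$.

Write this edge as $cy$, with $c\in C$, and put $t=|C|$. Let $H^*$ be obtained from $H-C$ by adding a path
$$y=p_0,\ p_1,\ \dots,\ p_t,\ p_{t+1}=v$$
with $t$ new internal vertices. Then $H^*$ and $H$ have the same order.

**Lemma 7.** Let $H$ be 2-edge-connected, and let $(C,v)$ be a link in $(H,R)$. Assume that Proposition 6(a) holds for all multigraphs of smaller order than $H$. Then $H^*$ is 2-edge-connected, and $N(H,R)\succeq N(H^*,R)$.

*Proof.* The multigraph $H^*$ is a subdivision of the multigraph $H_0$ obtained from $H-C$ by adding an edge $yv$. Given a partition of $V(H_0)$ into two nonempty parts, add $C$ to the part containing $v$. The resulting partition of $V(H)$ is crossed by the same number of edges. Hence $H_0$ and $H^*$ are 2-edge-connected.

At least two edges of $H$ leave $C$, so some $c'\in C$ is adjacent to $v$. Possibly $c'=c$.

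Fix $T\subseteq V(H)\setminus C$. Let $A$ be the weight of the sets $X\subseteq C$ for which $T\cup X$ is safe in $(H,R)$. Let $A^*$ be the weight of the sets $X\subseteq\{p_1,\dots,p_t\}$ for which $T\cup X$ is safe in $(H^*,R)$. It suffices to show $A\succeq A^*$. We may assume $A^*\ne0$, so that some $R$-fort of $H^*$ avoids $T$.

**Case 1: some $R$-fort of $H^*$ avoids both $T$ and two consecutive vertices of $p_0,\dots,p_{t+1}$.**

The internal vertices of the path have degree two. Applying the fort condition along the path shows that this fort avoids the whole path, including $y$ and $v$. It is therefore an $R$-fort of $H$ that avoids $T\cup C$. Hence $A=(1+x)^t\succeq A^*$.

**Case 2: there is no such fort.**

Let $F$ be the union of all $R$-forts of $H^*$ that avoid $T$. It is itself such a fort. Put $j=|\{y,v\}\setminus F|$.

Suppose $X$ is counted by $A^*$. An $R$-fort avoiding $T\cup X$ is contained in $F$ and does not omit two consecutive vertices of the path. Hence $X$ is independent, $p_1\notin X$ if $y\notin F$, and $p_t\notin X$ if $v\notin F$. It follows that
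$$A^*\preceq I_{t-j}.\tag{3}$$
This includes the case $t=1$, $j=2$, because $I_{-1}=1$.

We now show that $A\succeq I_{t-j}$. Let $W=F\setminus\{p_1,\dots,p_t\}$. Form a set $Y\subseteq C$ by including $c$ if $y\notin F$, and including $c'$ if $v\notin F$. Then $|Y|\le j$ and $R\subseteq W$. The set $W\cup Y$ is nonempty, since it contains $y$ or $c$. Let
$$J=H[C\cup W]\,/\,(W\cup Y),$$
and let $\rho$ be the identified vertex.

The multigraph $J$ is 2-edge-connected. If $Y\neq\varnothing$, it is $H[C]/Y$, possibly with additional edges. If $Y=\varnothing$, then $y,v\in W$, so $J$ consists of $H[C]$ and a new vertex joined to it by at least two edges.

The order of $J$ is $t-|Y|+1$, while $H$ has at least $t+2$ vertices. By hypothesis and (1),
$$N(J,\rho)\succeq I_{t-|Y|}\succeq I_{t-j}.\tag{4}$$

Let $X$ be safe in $(J,\{\rho\})$, and let $F_J\ni\rho$ be a fort of $J$ avoiding $X$. The set
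$$F'=W\cup Y\cup(F_J-\rho)$$
is nonempty, contains $R$, and avoids $T\cup X$. To see that it is a fort of $H$, consider the vertices outside it.

* A vertex of $C\setminus F'$ has as many edges to $F'$ in $H$ as it has to $F_J$ in $J$.
* A vertex outside $C\cup\{y,v\}\cup F'$ has as many edges to $F'$ in $H$ as it has to $F$ in $H^*$.
* If $y\notin F'$, then $y\notin F$, so $p_1\in F$ by the assumption of Case 2. As $F$ is a fort, $y$ has a second edge to $F$, and this edge ends in $W$. In $H$, the vertex $y$ has that edge and also the edge to $c\in Y$.
* If $v\notin F'$, the same argument applies with $p_t$ and $c'$.

Thus $T\cup X$ is safe in $(H,R)$, and so $A\succeq N(J,\rho)$. Now (3) and (4) give $A\succeq A^*$. ∎

*Proof of Proposition 6.* We use induction on $n$, proving (a) before (b) at each order. For $n=1$, both polynomials equal $1$. For $n=2$, the two vertices are joined by at least two edges, so each singleton is a fort. Hence $N(H,r)=1+x=I_1$ and $N(H)=1+2x=L_2$.

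Let $n\ge3$. For (a), put $R=\{r\}$ and $Q_m=I_{m-1}$. For (b), put $R=\varnothing$ and $Q_m=L_m$, and let $r$ be any vertex. In both cases $Q_n=Q_{n-1}+xQ_{n-2}$.

**Suppose that $(H,R)$ has a link.** In $H^*$, the vertex $p_1$ is not the root, has degree two, and has distinct neighbours. Apply Lemma 5 at $p_1$. The two resulting multigraphs are 2-edge-connected and have orders $n-1$ and $n-2$. By Lemma 7 and induction,
$$N(H,R)\succeq N(H^*,R)\succeq Q_{n-1}+xQ_{n-2}=Q_n .$$

**Suppose that $(H,R)$ has no link.** Let $v$ be a neighbour of $r$. Let $K$ be the component of $H-v$ containing $r$, and let $m=|V(K)|$. Then $K$ is 2-edge-connected, since otherwise (B) would give a link $(C,v)$.

We first count safe sets containing $v$, by putting the other ends of two edges at $v$ into the fort. At least two edges of $H$ leave $V(K)$, and all such edges end at $v$. Choose two distinct ones, $vr$ and $vu$, where $u=r$ is allowed.

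The multigraph $K/\{r,u\}$ is 2-edge-connected and has order $m-1$ or $m$. Root it at the identified vertex. By induction, (1) and (L), the sets $X\subseteq V(K)$ that avoid some fort of $K$ containing $r$ and $u$ have weight $\succeq I_{m-2}$.

Any such fort is an $R$-fort of $H$, because $v$ has at least two edges to it and the other vertices outside $K$ have none. We may therefore add to $X$ the vertex $v$ and any subset of the remaining $n-1-m$ vertices outside $K$, and the result is safe. By (1), the safe sets containing $v$ have weight
$$\succeq x(1+x)^{n-1-m}I_{m-2}\succeq xI_{n-3}.\tag{5}$$

It remains to count the safe sets that avoid $v$.

For (a), apply the induction hypothesis to $H/\{r,v\}$ and use (L). These sets have weight $\succeq I_{n-2}$. With (5), this gives $N(H,r)\succeq I_{n-2}+xI_{n-3}=I_{n-1}$.

For (b), they have weight $\succeq N(H,v)\succeq I_{n-1}$, by part (a) at order $n$. With (5), this gives $N(H)\succeq I_{n-1}+xI_{n-3}=L_n$. ∎

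## 5. Proof of Theorem 2

We prove by induction on $n$ that $N(H)\succeq L_n$ for every nonempty $n$-vertex multigraph $H$ of minimum degree at least two. Any such multigraph has $n\ge2$.

If $H$ is 2-edge-connected, apply Proposition 6(b). Otherwise there is a partition $V(H)=A\cup B$ into nonempty parts with at most one crossing edge.

Suppose there is a crossing edge and it has an end $w$ of degree two. The neighbours $a,b$ of $w$ lie in different parts. They are nonadjacent, because there is no other crossing edge. In the multigraph $H'$ of Lemma 5, all degrees are unchanged. In $H''$, the identified vertex has degree $\deg a+\deg b-2\ge2$, and the other degrees are unchanged. Lemma 5 and induction give
$$N(H)\succeq L_{n-1}+xL_{n-2}=L_n.$$

We may therefore assume that both $H[A]$ and $H[B]$ have minimum degree at least two. Put $i=|A|$ and $j=|B|$, and assume $i\ge j\ge2$. Let $c\in B$ be the end of the crossing edge if there is one, and any vertex of $B$ otherwise. We use two families of safe sets.

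* The set $B-c$ is a fort of $H$, since $c$ has at least two edges to it and the vertices of $A$ have none. So every subset of $A+c$ is safe.
* Suppose $X$ is safe in $H[A]$ and $Y$ is safe in $H[B]$, with witnessing forts $F_A$ and $F_B$. If a crossing edge joins $F_A$ to $F_B$, their union is a fort of $H$. Otherwise one of them contains no end of a crossing edge, and it is itself a fort of $H$. So $X\cup Y$ is safe in $H$.

Classify safe sets by their intersection with $B$. Use the first family when this intersection is $\varnothing$ or $\{c\}$, both of which are safe in $H[B]$. Use the second family for the other safe sets of $H[B]$. By induction and (2),
$$\begin{aligned}
N(H)&\succeq(1+x)^{i+1}+L_i\,(L_j-1-x)\\
&=L_n+(-x)^jL_{i-j}+(1+x)\big((1+x)^i-L_i\big).
\end{aligned}\tag{6}$$
The last summand has nonnegative coefficients, so we are done if $j$ is even.

If $j$ is odd, then $i\ge j\ge3$. The polynomial $(1+x)^i-L_i$ is the weight of the non-independent vertex sets of $C_i$. These include all supersets of a fixed set of $j-1\ge2$ consecutive vertices. Hence
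$$(1+x)\big((1+x)^i-L_i\big)\succeq x^{j-1}(1+x)^{i-j+2}\succeq2x^j(1+x)^{i-j}\succeq x^jL_{i-j}.$$
So (6) again gives $N(H)\succeq L_n$. ∎

## 6. Proof of Theorem 1 and Corollary 3

### The inequality

We prove $N(G)\succeq I_{n-2}$ by induction on $n$. Equality holds for $n=0$ and $n=1$. Let $n\ge2$.

Suppose $G$ has no leaf. If it has an isolated vertex, that vertex is a fort, so $N(G)\succeq(1+x)^{n-1}$. Otherwise Theorem 2 gives $N(G)\succeq L_n$. In both cases,
$$N(G)\succeq I_{n-1}\succeq I_{n-2}.\tag{7}$$

If $G$ has a leaf $\ell$ with neighbour $u$, then Lemma 4 and induction give
$$N(G)\succeq N(G-\ell)+xN(G-\ell-u)\succeq I_{n-3}+xI_{n-4}=I_{n-2}.\tag{8}$$
This proves the path-extremal conjecture.

### Strictness

Suppose $G$ is not a path and $1\le k\le(n-1)/2$. We show by induction on $n$ that $G$ has more than $\binom{n-k-1}{k}$ non-forcing $k$-sets.

Starting from one blue vertex, forces can only proceed along an induced path. So no single vertex forces $G$, which settles $k=1$. If $G$ has no leaf, then (7) gives at least $\binom{n-k}{k}>\binom{n-k-1}{k}$ non-forcing $k$-sets.

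Now let $k\ge2$, and let $\ell$ be a leaf with neighbour $u$. If $G-\ell-u$ is not a path, apply induction to it with $k-1$. This makes (8) strict at $x^k$.

So suppose $G-\ell-u$ is a path $p_1p_2\cdots p_{n-2}$. Then $G-\ell$ is not a path, since otherwise $u$ would be one of its endpoints and $G$ would be a path. If $k\le(n-2)/2$, induction applied to $G-\ell$ makes (8) strict at $x^k$.

The remaining case is $n=2k+1$. Here $\binom{n-k-1}{k}=1$, so we need two non-forcing $k$-sets. Put
$$O=\{p_1,p_3,\dots,p_{2k-1}\},\qquad E=\{p_2,p_4,\dots,p_{2k-2}\},$$
and let $M$ be the set of neighbours of $u$ other than $\ell$.

If $|M\cap O|\ne1$, then $O$ is a fort of $G$. So $E+u$ and $E+\ell$ are both non-forcing.

If $|M\cap O|=1$, then $O+\ell$ is a fort, so $E+u$ is non-forcing. We find a second set as follows.

* If $M$ contains a vertex $e\in E$, then $O+e$ is a fort. So $(E-e)\cup\{u,\ell\}$ is non-forcing.
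* Otherwise $M=\{p_h\}$, and $1<h<2k-1$ because $G$ is not a path. Reversing the path if necessary, assume $h\le k$. Then $\{\ell,u,p_1,\dots,p_{h-1}\}$ is a fort. So $\{p_k,\dots,p_{2k-1}\}$ is non-forcing.

This completes the proof of Theorem 1. ∎

### Proof of Corollary 3

We have
$$\Pr[B_p(G)\text{ is zero forcing}]=\sum_kz(G;k)\,p^k(1-p)^{n-k}.$$
By Theorem 1, each term is at most the corresponding term for $P_n$. For $0<p<1$ the term $k=1$ is strictly smaller, since $z(G;1)=0<z(P_n;1)$. Both probabilities increase with $p$, so $p(G)>p(P_n)$. ∎
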